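# Two localization thresholds in non-Hermitian networks depending on reciprocity and hopping asymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the localization transition of the non-Hermitian Anderson model with reciprocity $r$ and hopping asymmetry $p$ on regular graphs of large degree $K+1$. On the Bethe lattice there are two critical disorders. The biorthogonal product localizes at $C_BK\ln K$, whereas left and right eigenvectors localize only at $C_{LR}K\ln K$. We find both constants explicitly and prove matching upper and lower bounds. At the second threshold the limiting spectrum of finite random regular graphs becomes real. For one-way edges mixed with a fraction $r$ of reciprocal ones, $C_B\to4r\sqrt{p(1-p)}$ and $C_{LR}\to\inf_{\xi>0}(e^{\xi}-re^{-\xi})/\xi$. Reciprocity thus interpolates between the Hermitian constant $2$ and Anderson's upper limit $e$.

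## I. Introduction

Anderson localization on a tree is a competition between the decay of amplitudes along a path and the growth of the number of paths. For branching number $K\gg1$ and hopping $1/2$, Anderson's upper limit for the critical disorder is $eK\ln K$ [1], while the self-consistent theory gives $2K\ln K$ [2]. Bapst proved the second value [3] using the resonant delocalization criterion of Aizenman and Warzel [4]. Mobility edges at large degree have since been established on trees and on random regular graphs (RRG) [5]. All these results concern Hermitian operators.

In a chain with asymmetric hopping, an imaginary gauge transformation delocalizes left and right eigenvectors and makes the spectrum complex [6,7]. Random gauge fields in chains were studied in [8]. For a uniformly nonreciprocal Bethe lattice, Shang and Hu estimated the transition in the forward-scattering approximation, which reproduces Anderson's upper limit [9].

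For sparse non-Hermitian matrices, the cavity method predicts the boundary of the spectrum from a linear instability [10,11]. Limiting spectra and spectral edges have been proved for Erdős–Rényi and regular digraphs, which have neither diagonal disorder nor a positive density of reciprocal edges [12].

Kochergin, Tiselko and Onuchin introduced the $rp$-network, which connects undirected and oriented graphs [13]. They found numerically that left, right and biorthogonal states localize differently, and that for degree $4$ the spectrum turns real near $W\approx20$. Their analytical threshold $r_c=1-2N^{-1/d}$ marks the appearance of the first source or drain node. It tends to $1$ as $N\to\infty$, so it does not give a phase boundary.

Here we find the phase boundaries of this model with diagonal disorder at large degree. Section II explains the mechanism on two nodes, Section III defines the model, and Section IV states the results. Section V treats eigenvectors and Section VI treats spectra of finite graphs. Section VII lists what remains open.

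## II. Resonances on a directed edge

Consider two nodes with energies $v_1,v_2$ and hoppings $t,t'$. The Green function between them is
$$
G_{12}(E)=\frac{t}{(E-v_1)(E-v_2)-\tau},\qquad \tau=tt' .
$$
If $|E-v_1|\sim W$, the amplitude grows as $v_2$ approaches $E$, but only until $|E-v_2|\sim\tau/W$. Backward hopping therefore cuts off resonances, and a one-way edge has no cutoff.

For $W\sim K\ln K$ and $4\tau=K^{-\alpha}$, the useful detunings are $K^u$ with $-1-\alpha\le u\le1$. This leads to the function
$$
c_\alpha(\xi)=\int_{-1-\alpha}^{1}e^{\xi u}\,du=\frac{e^{\xi}-e^{-(1+\alpha)\xi}}{\xi}. \tag{1}
$$
The example only motivates this definition and is not used in the proofs.

## III. Model

### A. $rp$-network

Let $G_N$ be a uniformly random simple graph on $N$ vertices, regular of degree $d=K+1\ge3$. Each edge $xy$ independently receives a uniformly random orientation and weights
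$$
(t_{xy},t_{yx})=\begin{cases}(p,1-p)&\text{with probability } r,\\ (\epsilon,1-\epsilon)&\text{with probability }1-r.\end{cases}
$$
Here $p,\epsilon\in(0,\frac12]$, and $\epsilon$ is the feedback weight of [13], which may be arbitrarily small. The Hamiltonian is
$$
(H_N)_{xy}=t_{xy}+v_x\delta_{xy},
$$
where $t_{xy}=0$ off the edges and the $v_x$ are independent and uniform on $[-W/2,W/2]$. We write
$$
V=W/2,\quad L=\ln K,\quad \overline W=\frac{W}{KL},\quad \tau=t_{xy}t_{yx},\quad \alpha=\log_K\frac1{4\tau}\ge0 .
$$

### B. Left, right and biorthogonal states

Let $H$ be the same operator on the Bethe lattice with root $o$, and let $H^0$ be the Hermitian operator with the same potential and hopping $\sqrt\tau$. Denote the density of states of $H^0$ by $\mu^0$. For the path $o=x_0,\dots,x_n=x$ put $|x|=n$ and
$$
\gamma(x)=\prod_{j=1}^n\big(t_{x_jx_{j-1}}/t_{x_{j-1}x_j}\big)^{1/2}.
$$
Then $H=\gamma H^0\gamma^{-1}$ entrywise. Each eigenvector $\phi\in\ell^2$ of $H^0$ gives right and left solutions for $H$,
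$$
\psi^R=\gamma\phi,\qquad\psi^L=\phi/\gamma,\qquad\psi^L\psi^R=\phi^2 .
$$
We call a function *localized* if $\sum_xe^{c|x|}|\psi(x)|^2<\infty$ for some $c>0$. Biorthogonal localization means that $\phi$ is localized.

For $u\ne o$, let $\Gamma_u(z)$ be the root entry of $(z-H^0)^{-1}$ on the subtree below $u$. Let $t_u$ be the hopping from the parent of $u$ to $u$, and $\tau_u$ the product on that edge. If $u'$ is a child of $u$, then
$$
1/\Gamma_u=z-v_u-\tau_{u'}\Gamma_{u'}-\Sigma_u, \tag{2}
$$
where $\Sigma_u$ is the sum of $\tau\Gamma$ over the other $K-1$ children. The branch at $u'$, the variable $v_u$, the sum $\Sigma_u$ and the parent edge of $u$ are independent.

For $h=t$ or $h=\sqrt\tau$ define the path weight
$$
w_h(x)=\prod_{j=1}^nh_{x_j}|\Gamma_{x_j}| .
$$
We will often use the fractional moment bound [14]
$$
\sup_{a\in\mathbb C}\mathbb E|v-a|^{-s}=A_s:=\frac{V^{-s}}{1-s},\qquad0<s<1. \tag{3}
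$$

## IV. Analytical results

### A. Phase diagram

Define $C_h=\min_{\xi\ge0}\mathbb E[2h\,c_\alpha(\xi)]$. Since $\mathbb E[2t\mid\tau]=1$, the two choices of $h$ give
$$
C_{LR}=\min_{\xi\ge0}\mathbb E\,c_\alpha(\xi),\qquad C_B=\min_{\xi\ge0}\mathbb E\big[2\sqrt\tau\,c_\alpha(\xi)\big]. \tag{4}
$$
Each expectation has two terms: $\tau=p(1-p)$ with weight $r$, and $\tau=\epsilon(1-\epsilon)$ with weight $1-r$. From $2\le c_\alpha(\xi)\le e^\xi/\xi$ we get
$$
2\le C_{LR}\le e,\qquad C_{LR}-C_B\ge2\,\mathbb E[1-2\sqrt\tau].
$$
Thus the constants differ unless $H$ is Hermitian.

By Theorem 2 below, the eigenvalue distribution of $H_N$ converges in probability to a deterministic measure $\mu$.

**Theorem 1.** *For every $\delta\in(0,1)$ there is $K_0$ such that the following holds for all $K\ge K_0$ and all $r,p,\epsilon$. Let $I=[-(1-\delta)V,(1-\delta)V]$. Statements about eigenvectors hold almost surely.*

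*(a) If $\overline W\ge C_{LR}+\delta$, then $H^0$ has an orthonormal eigenbasis, and every $\phi$, $\psi^L$ and $\psi^R$ is localized. The limiting spectrum is real: $\mu=\mu^0$.*

*(b) If $C_B+\delta\le\overline W\le C_{LR}-\delta$, then $H^0$ has an orthonormal basis of localized eigenvectors, but for every eigenvalue in $I$ neither $\psi^L$ nor $\psi^R$ is square summable. A positive fraction of the eigenvalues of $H_N$ is non-real: $\mu(\mathbb C\setminus\mathbb R)>0$.*

*(c) If $\delta\le\overline W\le C_B-\delta$, then $H^0$ has no eigenvalue in $I$.*

The spectrum of $H^0$ contains $[-V,V]$, so the eigenvalues in (b) are dense in $I$. For $r=1$ and $p=\frac12$ both constants equal $2$, which is Bapst's value.

### B. Dependence on reciprocity and hopping asymmetry

Write $c_\alpha(\xi)=(e^\xi-1)/\xi+(1-e^{-(1+\alpha)\xi})/\xi$. The first term exceeds $e$ for $\xi\ge2$, and the second is decreasing. Hence, uniformly in the parameters,
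$$
C_h=\min_{\xi_0\le\xi\le2}\mathbb E[2h\,c_\alpha(\xi)]+O(\xi_0)\qquad(\xi_0\to0). \tag{5}
$$
This allows us to take limits inside (4).

**Reciprocity.** Fix $r$ and $p$, and let $\epsilon\to0$ and then $K\to\infty$. We obtain
$$
C_B\to4r\sqrt{p(1-p)},\qquad C_{LR}\to C(r)=\inf_{\xi>0}\frac{e^\xi-re^{-\xi}}{\xi}.
$$
Setting the derivative to zero gives the phase boundary in parametric form,
$$
r=e^{2\xi}\,\frac{1-\xi}{1+\xi},\qquad C(r)=\frac{2e^\xi}{1+\xi},\qquad0\le\xi\le1. \tag{6}
$$
In particular $C(0)=e$, $C(\frac12)\approx2.50$ and $C(1)=2$. The forward-scattering value $e$ is correct only at $r=0$. Near full reciprocity the boundary is singular: $C(r)-2\sim[\frac32(1-r)]^{2/3}$.

**Hopping asymmetry.** For $r=1$ and fixed $p$, we have $C_B\to4\sqrt{p(1-p)}$ and $C_{LR}\to2$. Any fixed asymmetry therefore opens phase (b). If instead $4p(1-p)=K^{-\alpha}$, then $C_{LR}=\min_\xi c_\alpha(\xi)$ increases from $2$ to $e$ with $\alpha$.

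## V. Origin of localization

In this section $K\ge K_0(\delta)$, and $o(1)$ refers to $K\to\infty$ at fixed $\delta$, uniformly in all other parameters.

### A. Suppression of resonances

**Lemma 1.** *If $\overline W\ge C_h+\delta$, there are $s,\theta\in(0,1)$ and $C$ such that*
$$
\mathbb E\sum_{|x|=n}w_h(x)^s\le C\theta^n
$$
*for all $n$ and all $z$ with $\operatorname{Im}z>0$ and $|z|\le3V$.*

*Proof.* Integrate over $v_{x_1},v_{x_2},\dots$ in this order. By (2) and (3), for every $z$,
$$
\mathbb E\sum_{|x|=n}w_h(x)^s\le2\big(KA_s\,\mathbb Eh^s\big)^n. \tag{7}
$$
If $\overline W\ge3$, take $s=1-1/L$. Since $\mathbb Eh^s\le2^{-s}$, the bracket is at most $KLW^{-s}\le e/3+o(1)<1$.

Now let $\delta\le\overline W\le3$. By (5), choose $\xi\in[\xi_0(\delta),2]$ with $\mathbb E[2hc_\alpha(\xi)]\le C_h+\delta/2$, and put $s=1-\xi/L$. Then
$$
A_s=(1+o(1))\frac{Le^\xi}{\xi V},\qquad\mathbb P(|\Sigma_u|>V)\le V^{-s}KA_s=o(1).
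$$
Call $u$ *large* if $\tau_u|\Gamma_u|>6V$. Conditionally on the branch at $u'$, we have three bounds on the mean of $(h_u|\Gamma_u|)^s$.

1. It is always at most $A_s$.
2. If $u'$ is large and $|\Sigma_u|\le V$, then (2) gives $|\Gamma_u|\le1/V$. So for large $u'$ the mean is at most $V^{-s}+A_s\mathbb P(|\Sigma_u|>V)=o(1)A_s$.
3. If $u$ is not large, then $|\Gamma_u|\le\min(|v_u-b|^{-1},6V/\tau_u)$, with $b$ real and independent of $v_u$. The integral over $v_u$ is greatest at $b=0$. This event therefore contributes at most $A_sm$, where
$$
m=\mathbb E\Big[h^s\Big(1-s\big(\tau/6V^2\big)^{1-s}\Big)\Big]=\mathbb E\big[h\,(1-e^{-(2+\alpha)\xi})\big]+o(1).
$$
Here we used $0\le h^s-h\le1-s$.

Split the $s$th moment of the weight of a path according to whether its top vertex is not large or large. Adding a vertex on top multiplies this vector by at most
$$
A_s\begin{pmatrix}m&o(1)\\1&o(1)\end{pmatrix}.
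$$
This matrix does not depend on $z$, and its spectral radius is at most $A_s(m+o(1))$. Finally,
$$
KA_s(m+o(1))=\frac{\mathbb E[2hc_\alpha(\xi)]}{\overline W}+o(1)\le\frac{C_h+\delta/2}{C_h+\delta}+o(1)<1.\qquad\square
$$

### B. Proliferation of resonances

Assume $\delta\le\overline W\le C_h-\delta$ and $\operatorname{Re}z\in I$. Call $u$ *moderate* if $\tau_u|\Gamma_u|\le K$, and put $y_u=|\operatorname{Re}(1/\Gamma_u)|$. For large $K$ we have $K\le\delta V/4$. By (3) with $s=\frac12$,
$$
\mathbb P(u\text{ is moderate})\ge\tfrac12,\qquad\mathbb P(|\Sigma_u|\le\delta V/4)\ge1-\delta/8 .
$$

If $u'$ is moderate and $|\Sigma_u|\le\delta V/4$, then by (2) the variable $y_u$ has conditional density $1/V$ on $[0,K]$. If also $y_u\ge\tau_u/K$, then $u$ is moderate. So, given any moderate branch at $u'$, the law of $(h_u,\tau_u,y_u)$ dominates the sub-probability measure
$$
\nu=(1-\delta/4)\;\mathbb P(dh,d\tau)\;\mathbf 1_{\{\tau/K\le y\le K\}}\frac{dy}{V}. \tag{8}
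$$
Iterating upward, the law of $n$ consecutive triples above a moderate vertex dominates $\nu^{\otimes n}$. This remains true if at each vertex we impose one more condition on the side branches, of probability at least $1-\delta/8$.

**Lemma 2.** *There are $n$ and a set $\mathcal E$ of sequences of $n$ triples from the support of $\nu$ such that $K^n\nu^{\otimes n}(\mathcal E)\ge2$ and $\prod_jh_j/y_j\ge e^2$ on $\mathcal E$. If $h=t$ and $H$ is not Hermitian, we may also require $\prod_j\sqrt{\tau_j}/y_j\le e^{-1}$.*

*Proof.* Consider the convex function $\lambda(s)=\int(h/y)^sd\nu$. We have $\lambda'(0)<0$, because $h\le1$ and $\int_{\tau/K}^K\ln y\,dy>0$.

Given $\tau$, write $h=\sqrt\tau e^{\pm\beta}$ with a fair sign, where $\beta=0$ if $h=\sqrt\tau$. Then
$$
\lambda(s)=\frac{1-\delta/4}{V}\,\mathbb E\Big[\cosh(s\beta)\int_{\tau/K}^K(\sqrt\tau/y)^s\,dy\Big].
$$
The substitution $y\mapsto\tau/y$ shows that the inner integral is symmetric under $s\mapsto2-s$. It is also convex, so $\lambda$ is nondecreasing for $s\ge1$. Hence $\lambda'(s_*)=0$ for some $s_*\in(0,1]$. Using $h^{s_*}\ge h$ and substituting $y=K^u$, we find
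$$
K\lambda(s_*)\ge\frac{1-\delta/4}{\overline W}\,\mathbb E\big[2h\,c_\alpha((1-s_*)L)\big]\ge\frac{(1-\delta/4)C_h}{C_h-\delta}>1 .
$$

Under the tilted probability $(h/y)^{s_*}d\nu/\lambda(s_*)$, the variable $X=\ln(h/y)$ is bounded, centered and nonconstant. By the central limit theorem, $\mathcal E=\{2\le\sum_jX_j\le\sqrt n\}$ has tilted probability at least $c>0$ for large $n$. Therefore
$$
K^n\nu^{\otimes n}(\mathcal E)\ge c\,(K\lambda(s_*))^ne^{-\sqrt n}\to\infty .
$$
In the non-Hermitian case, the tilted mean of $\ln(\sqrt\tau/y)$ equals that of $-\beta\tanh(s_*\beta)$, which is negative. The additional requirement then has tilted probability tending to one. $\square$

The next argument uses rare resonances, in the spirit of [2,4]. For almost every real $E$, all boundary values $\Gamma_u(E+i0)$ almost surely exist and are finite and nonzero.

**Lemma 3.** *For almost every $E\in I$, either $\Gamma_u(E+i0)$ is almost surely non-real, or $\sum_xw_h(x)^2=\infty$ almost surely.*

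*Proof.* By (2), $\Gamma_u$ is real exactly when the values at all $K$ children are real. The probability $P$ of this event satisfies $P=P^K$, so it is $0$ or $1$. Assume that it is $1$. Then $|\Gamma_u|=1/y_u$.

Let $T_u$ be the sum of $\prod(h|\Gamma|)^2$ over all downward paths starting at $u$, so that
$$
T_u=h_u^2|\Gamma_u|^2\Big(1+\sum_{u'\text{ child of }u}T_{u'}\Big). \tag{9}
$$
Put $q(a)=\mathbb P(u\text{ moderate},\,T_u>a)$, which is positive for small $a>0$.

For each of the $K^n$ vertices $x$ lying $n$ generations below $u$, consider the event that $x$ is moderate, $T_x>a$, and the $n$ triples above $x$ lie in $\mathcal E$. It has probability at least $q(a)\nu^{\otimes n}(\mathcal E)$, and it implies that $u$ is moderate and $T_u>2a$. In particular $q$ never vanishes.

Two such events occur together with probability at most $q(a)^2$, because the branches at distinct $x$ are independent. By inclusion–exclusion,
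$$
q(a)\ge q(2a)\ge2q(a)-K^{2n}q(a)^2 .
$$
Thus $q(a)\ge K^{-2n}$ for every $a$, and $\mathbb P(T_u=\infty)>0$. By (9), $\mathbb P(T_u<\infty)$ equals its own $K$th power, so it is zero. $\square$

### C. Eigenvectors

We use two results on rank-one perturbations [15]. First, a Lebesgue null set of energies that does not depend on $v_o$ almost surely has zero spectral measure for $\delta_o$. Second, that measure is almost surely pure point if, for almost every $E$, the norm $\|(E+i\eta-H^0)^{-1}\delta_o\|$ almost surely stays bounded as $\eta\downarrow0$.

Let $g_x=(z-H^0)^{-1}_{xx}$, and for neighbors $x,y$ let $\Gamma_{xy}$ be the root Green function of the branch at $y$ pointing away from $x$. The standard tree identities are
$$
(z-H^0)^{-1}_{ox}=g_o\prod_{j=1}^n\sqrt{\tau_{x_j}}\,\Gamma_{x_j},\qquad1-\tau\,\Gamma_{xy}\Gamma_{yx}=\frac{\Gamma_{yx}}{g_x}=\frac{\Gamma_{xy}}{g_y}. \tag{10}
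$$

Let $E$ be an eigenvalue of $H^0$ with projection $P_E$, and take residues in the first identity. By the first result, applied at every vertex, $P_E(x,x)>0$ implies that all $\Gamma$'s pointing away from $x$ are finite and nonzero. Hence $P_E(y,y)>0$ for all $y$. The second identity gives $\tau\Gamma_{xy}\Gamma_{yx}=1$, so $P_E(x,y)^2=P_E(x,x)P_E(y,y)$ on every edge and $E$ is simple. All $\Gamma_u(E+i0)$ are real, and
$$
|\phi(x)|=|\phi(o)|\,w_{\sqrt\tau}(x),\qquad|\psi^L(x)|=|\phi(o)|\,w_t(x). \tag{11}
$$
Reversing all edges preserves the law of the model and exchanges $\psi^L$ with $\psi^R$, so it suffices to treat $\psi^L$.

Suppose that $\overline W\ge C_B+\delta$. The spectrum of $H^0$ lies in $(-3V,3V)$. Lemma 1 for $h=\sqrt\tau$, together with (3), (10) and Fatou's lemma, verifies the second result. So $H^0$ has pure point spectrum.

If $\overline W\ge C_h+\delta$, Lemma 1 and Fatou's lemma also give $\sum_x\theta^{-|x|/2}w_h(x)^s<\infty$ almost surely, for almost every $E$. These weights do not depend on $v_o$, so the bound holds at every eigenvalue. By (11) this proves the localization statements in (a) and (b).

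In the same way, if $\delta\le\overline W\le C_h-\delta$, Lemma 3 gives $\sum_xw_h(x)^2=\infty$ at every eigenvalue in $I$. For $h=t$ this is the non-normalizability in (b). For $h=\sqrt\tau$ it contradicts $\phi\in\ell^2$, which proves (c).

## VI. Spectra of finite graphs

### A. A criterion valid at every degree

On $G_N$ the asymmetry cannot be gauged away, because of long cycles. We now determine when these cycles change the spectrum. Let $d\ge3$ and $W>0$ be arbitrary, and fix $z$ with $\operatorname{Im}z>0$. Constants $C$ may depend on $z$ and on the model.

The root Green function of any tree of degree at most $d$ with our weights has modulus in $[1/C,C]$. It changes by at most $Ce^{-k/C}$ if the tree is altered beyond generation $k$, as one sees by approximating $(z-\lambda)^{-1}$ by polynomials. Summing these errors gives the following locality property.

**(L)** The product of $t|\Gamma|$ along $\ell$ consecutive generations changes by a factor between $e^{-C}$ and $e^C$ when the tree is altered below the last of them. Here $C$ does not depend on $\ell$.

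On the tree whose root has $K$ children, put $Z_n=\sum_{|x|=n}w_t(x)^2$. Then the following limits exist, the second almost surely and in mean:
$$
f(s,z)=\lim_n\frac1n\ln\mathbb E\sum_{|x|=n}w_t(x)^s,\qquad F(z)=\lim_n\frac{\ln Z_n}{2n}=\inf_{0<s\le2}\frac{f(s,z)}s. \tag{12}
$$
Indeed, for a branching random walk with bounded steps, (12) is the known free energy formula [16]. Cutting our tree every $\ell$ generations produces such a walk. By (L) this changes each rate by $O(1/\ell)$, and we let $\ell\to\infty$.

The functions $\ln|\Gamma_u(z)|$ are harmonic and locally uniformly bounded, so $F$ is continuous. Also $F\to-\infty$ as $z\to\infty$. Thus $\Omega=\{z:\operatorname{Im}z>0,\ F(z)>0\}$ is open and bounded.

**Theorem 2.** *The eigenvalue distribution of $H_N$ converges weakly in probability to a deterministic measure $\mu$. In the open upper half-plane, $\partial\Omega\subset\operatorname{supp}\mu\subset\overline\Omega$. If $\Omega$ is empty then $\mu=\mu^0$, and otherwise $\mu(\mathbb C\setminus\mathbb R)>0$.*

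The condition $F>0$ is the cavity instability of [10,11], measured by its typical growth rate.

For the proof, multiply $t_{xy}$ by $e^{i\vartheta_{xy}}$ with $\vartheta_{yx}=-\vartheta_{xy}$, and call the result $H_N(\vartheta)$. Put $M_\vartheta=z-H_N(\vartheta)$ and $M=M_0$. The graph is locally a tree, where phases can be gauged away. Hence for each $\kappa>0$,
$$
\frac1{2N}\ln\det(M_\vartheta M_\vartheta^*+\kappa^2)\to U_\kappa(z):=\tfrac12\mathbb E\big\langle\delta_o,\ln\big[(z-H)(z-H)^*+\kappa^2\big]\delta_o\big\rangle \tag{13}
$$
in probability, uniformly in $\vartheta$.

The decreasing limit $U=\lim_{\kappa\downarrow0}U_\kappa$ is the logarithmic potential of a probability measure $\mu$, the Brown measure of $H$ [17]. In the Appendix we show that
$$
N^{-1}\ln|\det M|\to U(z)\quad\text{in probability.} \tag{14}
$$
The spectra are uniformly bounded and symmetric under conjugation, so this convergence of potentials gives the convergence to $\mu$.

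Let $U^0$ be the logarithmic potential of $\mu^0$. We prove below that
$$
U(z)=U^0(z)\ \text{ if }F(z)\le0,\qquad U(z)>U^0(z)\ \text{ if }F(z)>0. \tag{15}
$$
This implies Theorem 2. The function $U$ is harmonic outside $\overline\Omega$. If it were harmonic near a point of $\partial\Omega$, the nonnegative function $U-U^0$ would vanish near that point by the minimum principle, contradicting (15).

### B. The case $F\le0$

Compute $\Gamma_{xy}$ and $g_x$ on the universal cover of $G_N$, and set $b_{xy}=t_{xy}\Gamma_{xy}$. Let $B$ be the non-backtracking matrix with entries $B_{(x,y),(y,u)}=b_{yu}$ for $u\ne x$. The weighted Ihara–Bass formula [18] states that
$$
\det(1-B)=\det Q\prod_{\{x,y\}}(1-b_{xy}b_{yx}),
$$
where
$$
Q_{xy}=\frac{-b_{xy}}{1-b_{xy}b_{yx}},\qquad Q_{xx}=1+\sum_y\frac{b_{xy}b_{yx}}{1-b_{xy}b_{yx}} .
$$
By (10), $Q=M\operatorname{diag}(g)$. Hence $N^{-1}\ln|\det M/\det(1-B)|$ is an average of local quantities, and it converges to a harmonic function of $z$.

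Short cycles are rare, so $\operatorname{tr}B^k=o(N)$ for each $k\ge1$, and $N^{-1}\operatorname{tr}H_N^k$ tends to the $k$th moment of $\mu^0$. Expanding at large $|z|$ identifies the harmonic function as $U^0$. Therefore
$$
N^{-1}\ln|\det M|=U^0(z)+N^{-1}\ln|\det(1-B)|+o(1). \tag{16}
$$

Let $\zeta_i$ be the eigenvalues of $B$. The inequalities of Weyl and Hadamard give
$$
\frac1{dN}\sum_i\ln^+|\zeta_i|\le\frac{\ln\det(1+B^nB^{*n})}{2n\,dN}\le\frac{\mathbb E\ln(1+Z_n)}{2n}+o(1).
$$
When $F\le0$, the first term on the right tends to zero as $n\to\infty$. Thus any limit point $\sigma$ of the distribution of the $\zeta_i$ is supported in the closed unit disc, and $\int\zeta^kd\sigma=0$ for $k\ge1$.

For $0<a<1$ it follows that $\int\ln|1-a\zeta|\,d\sigma=0$. Since $a|1-\zeta|^2\le|1-a\zeta|^2$ on the disc, letting $a\to1$ gives $\int\ln|1-\zeta|\,d\sigma\le0$. By upper semicontinuity, (14) and (16), we conclude that $U\le U^0$.

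For the reverse inequality, average over independent uniform phases. Only matchings survive in the expansion of the determinant:
$$
\mathbb E_\vartheta\det M_\vartheta=\mathfrak m(G_N):=\sum_{\text{matchings}}\ \prod_{e\text{ matched}}(-\tau_e)\prod_{x\text{ unmatched}}(z-v_x).
$$
For any graph $G$, the ratio $\mathfrak m(G-x)/\mathfrak m(G)$ is the root Green function of the tree of self-avoiding paths from $x$ [19]. Summing over $x$ gives $\partial_z\ln\mathfrak m$, so by locality $N^{-1}\ln|\mathfrak m(G_N)|\to U^0$. Now (13) gives $U^0\le U_\kappa$ for every $\kappa$, and hence $U^0\le U$.

### C. The case $F>0$

For a directed self-avoiding path $P$ in $G_N$, let $t(P)$ be the product of its hoppings, and put
$$
\omega(P)=t(P)\,|\mathfrak m(G_N-P)/\mathfrak m(G_N)| .
$$
The $xy$ entry of $\operatorname{adj}M_\vartheta$ is the sum, over paths $P$ from $x$ to $y$, of $t(P)e^{i\vartheta(P)}$ times the principal minor on $G_N-P$. Its Fourier coefficient at $e^{i\vartheta(P)}$ is $t(P)\mathfrak m(G_N-P)$. By Parseval's identity,
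$$
|\mathfrak m(G_N)|^2\sum_P\omega(P)^2\le\mathbb E_\vartheta\|\operatorname{adj}M_\vartheta\|_{\rm HS}^2\le\kappa^{-2}\sup_\vartheta\det(M_\vartheta M_\vartheta^*+\kappa^2).
$$
By (13), it suffices to find $\rho>0$ such that, with probability tending to one,
$$
\sum_P\omega(P)^2\ge e^{\lfloor\rho N\rfloor}. \tag{17}
$$
Indeed, (17) gives $U_\kappa\ge U^0+\rho/2$ for every $\kappa$.

We prove (17) by a weighted version of the depth-first search for long paths [20]. We work in the configuration model, which is simple with probability bounded below.

**The search.** A *trial* starts from a free half-edge and reveals $\ell$ generations beyond it. It fails, and stops, at the first pairing that hits a visited vertex. Otherwise it produces a tree, called a *block*, whose leaves carry $K^\ell\ge2$ free half-edges.

In a new block, let $\widehat w$ be the weight of the path to a leaf, computed in the block alone, and let $\widehat Z=\sum\widehat w^2$. Sample a leaf with probability $\widehat w^2/\widehat Z$, put the block on a stack, and start the next trial from the first free half-edge of that leaf.

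After a failure, delete blocks from the top of the stack until the top one has a free half-edge, and continue from its first free half-edge. If the stack is empty, start from the first unvisited vertex. We run $n=\lfloor\rho N\rfloor$ trials.

**Good runs.** Each trial fails with conditional probability at most $q=CK^{2\ell}\rho$. Successful blocks carry fresh independent weights, and by (12), $\mathbb E\ln\widehat Z\ge\frac32\ell F$ for large $\ell$. Call a run *good* if it has at most $2qn$ failures and $\prod\widehat Z\ge e^{\ell Fn}$. For small $q$, the run is good with probability tending to one. Hence, with probability tending to one, the weighted graph is such that the conditional probability of a good run is at least $\frac12$.

Every leaf half-edge of a deleted block leads to another deleted block, started a failed trial, or was hit in a failure. So if there are $k$ failures and $D$ deletions, then $2D\le D+2k$.

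Call a block *regular* if it stays on the stack and its successor there was created in the very next trial. A block that is not regular was deleted, was followed by a failure or by a deleted block, or came last. A good run therefore has at most $5k+1\le10qn+1$ such blocks.

**Counting.** The final stack defines a self-avoiding path $P$, which ends at the sampled leaf of the top block. It leaves each regular block through the sampled leaf. Remove the vertices of $P$ one at a time and apply (L) to the trees of self-avoiding paths. Since every $\widehat w$ lies between $e^{-C\ell}$ and $e^{C\ell}$, a good run has
$$
\omega(P)\ge e^{-Cn-C\ell(qn+1)}\prod_{\text{all blocks}}\widehat w(\text{sampled leaf}).
$$

Given the weighted graph, a run is determined by its sampled leaves and has probability $\prod\widehat w^2/\widehat Z$. At most $2^nK^{\ell(10qn+1)}$ good runs yield a given $P$: it is enough to specify which trials gave regular blocks and which leaves were sampled in the others. Summing over good runs,
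$$
\tfrac12\le e^{-\ell Fn+Cn+C\ell(qn+1)}\sum_P\omega(P)^2,
$$
with $C$ independent of $\ell$ and $\rho$. Choose $\ell$ large with $\ell F\ge C+3$, and then $\rho$ small with $C\ell q\le1$. This proves (17), and with it Theorem 2. $\square$

### D. The real-to-complex transition

We can now finish the proof of Theorem 1.

In case (a), Lemma 1 and (12) give $F<0$ for $|z|\le3V$. The spectrum lies inside this disc, so Theorem 2 gives $\mu=\mu^0$.

In case (b), $H$ is not Hermitian, and we take $n$ and $\mathcal E$ from Lemma 2 with $h=t$, including the additional requirement. Let $z=i\eta$ and $J_u=\tau_u|\operatorname{Im}\Gamma_u|$. The quantity $|\operatorname{Im}\Gamma_u|$ is $\eta$ times the squared norm of a resolvent column. So Lemma 1 for $h=\sqrt\tau$ shows that $J_u\to0$ in probability as $\eta\downarrow0$. By (2),
$$
\operatorname{Im}(1/\Gamma_u)=\eta+|\operatorname{Im}\Sigma_u|+J_{u'},\qquad J_u\le\frac{\tau_u}{y_u^2}\operatorname{Im}(1/\Gamma_u). \tag{18}
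$$
Let $\tau_0$ be the least value of $\tau$ and put $R=K^2/\tau_0$, so that $\tau/y^2\le R$ on the support of $\nu$. Set
$$
\iota=\frac{\tau_0}{2nKR^n},\qquad\iota'=\frac{\iota}{2nR^n}.
$$
For small $\eta$ we may impose the side condition $\eta+|\operatorname{Im}\Sigma_u|\le\iota'$ in (8).

Suppose that a moderate vertex has $J\le\iota$, and that the $n$ vertices above it satisfy the side conditions and have triples in $\mathcal E$. Iterating (18) has two consequences.

1. At each of these vertices $\operatorname{Im}(1/\Gamma_u)\le2R^n\iota\le y_u/n$. Hence $\prod t|\Gamma|\ge e^2(1+1/n)^{-n}\ge1$.
2. The top vertex is moderate and has $J\le e^{-2}\iota+nR^n\iota'\le\iota$.

The construction can therefore be repeated $k$ times. The expected number of $x$ with $|x|=nk$ and $w_t(x)\ge1$ is at least $c\,2^k$, with $c>0$ independent of $k$. Thus $f(s,i\eta)\ge(\ln2)/n$ for all $s>0$, and $F(i\eta)>0$ by (12). Theorem 2 gives $\mu(\mathbb C\setminus\mathbb R)>0$. $\square$

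**A check at degree four.** Let $r=0$, $K=3$ and $\epsilon\to0$, so that $\mathbb Et^s\to\frac12$. If $\frac32\inf_sA_s<1$, then (7) and Theorem 2 give a real spectrum for small $\epsilon$.

Conversely, at fixed $z$ we have $\Gamma_u\to(z-v_u)^{-1}$ uniformly. Hence $f(s,z)\ge\ln(\frac32\mathbb E|z-v|^{-s})-o(1)$ uniformly on $(0,2]$. If $\frac32\inf_sA_s>1$, monotone convergence and compactness make this bound uniformly positive at $z=i\eta$ for some small $\eta$.

For $V\ge e$ we have $\inf_sA_s=(e\ln V)/V$, and for $V\le e$ the infimum is $1$. So the threshold is the larger root of $W=3e\ln(W/2)$, namely $W\approx17.85$. This is consistent with the value near $20$ observed in [13] at $N=1024$.

## VII. Conclusion

At large degree the $rp$-network has two localization thresholds, given by (4). The biorthogonal threshold is governed by the geometric mean of the two hoppings on an edge. The left and right threshold is governed by their arithmetic mean and by the resonance cutoff that backward hopping provides. Between them, $\psi^L\psi^R$ is localized although neither factor is normalizable, and finite graphs have a complex spectrum.

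Several questions remain open. Our eigenvector statements concern the Bethe lattice, and we do not estimate participation ratios of individual eigenvectors at finite $N$. We expect the spectrum to be complex also in phase (c) whenever $H$ is not Hermitian, but we have verified the criterion of Theorem 2 only in phase (b). The disorder-free case $W=0$ and the exactly one-way case $\epsilon=0$ are not covered.

## Appendix: Convergence of the logarithmic potential

The upper bound in (14) follows from (13). For the lower bound, diagonal disorder controls only the principal minors of $\mathcal G=M^{-1}$. We control the others by a choice of gauge. For $\chi\in\mathbb R^N$ write $M^\chi=e^\chi Me^{-\chi}$ and $\mathcal G^\chi=e^\chi\mathcal Ge^{-\chi}$. Fix $\kappa\in(0,1)$.

**Step 1: a deterministic inequality.** We claim that
$$
\inf_\chi\det\big(1+\kappa^2\mathcal G^\chi\mathcal G^{\chi*}\big)\le(1+\kappa)^N\sum_I\kappa^{|I|}|\det\mathcal G_{II}|^2. \tag{A1}
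$$
The proof follows the induction of Anari and Oveis Gharan [21].

A polynomial is *stable* if it has no zero with all variables in the open upper half-plane. Setting a variable to a real value, or applying $1-\kappa\partial_x\partial_y$, gives a stable polynomial or zero. A real stable polynomial $a_0+a_1x+a_2y+a_3xy$ satisfies $a_1a_2\ge a_0a_3$ [22].

With $X=\operatorname{diag}(x_i)$ and $Y=\operatorname{diag}(y_i)$, let
$$
\Phi(x,y)=\det(1+X\mathcal GY\mathcal G^*)=\sum_{|I|=|J|}x^Iy^J|\det\mathcal G_{IJ}|^2 .
$$
The determinant in (A1) is $\Phi$ at $x_i=\kappa e^{2\chi_i}$, $y_i=\kappa e^{-2\chi_i}$. The polynomial
$$
\Phi(x,-y)=\det X\,\det Y\,\det\begin{pmatrix}X^{-1}&\mathcal G\\\mathcal G^*&Y^{-1}\end{pmatrix}
$$
is stable, because the block matrix has negative definite imaginary part.

Fix positive values of all variables except $x_1,y_1$, and write $\Phi=a_0+a_1x_1+a_2y_1+a_3x_1y_1$. Stability of $\Phi(x,-y)$ gives $a_1a_2\le a_0a_3$. Hence
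$$
\inf_{\chi_1}\Phi=a_0+2\kappa\sqrt{a_1a_2}+\kappa^2a_3\le(\sqrt{a_0}+\kappa\sqrt{a_3})^2\le(1+\kappa)(a_0+\kappa a_3).
$$
The polynomial $a_0+\kappa a_3=(1+\kappa\partial_{x_1}\partial_{y_1})\Phi|_{x_1=y_1=0}$ again has nonnegative coefficients, a positive constant term and the same stability property. Repeating the step $N$ times gives (A1).

**Step 2: principal minors.** The minor $\det\mathcal G_{II}$ is a product of $|I|$ diagonal resolvent entries of successively smaller graphs. Integrating the potentials in the order of removal gives $\mathbb E|\det\mathcal G_{II}|^{1/2}\le A_{1/2}^{|I|}$.

The fourth root of the sum in (A1) therefore has mean at most $(1+C\kappa^{1/4})^N$. By Markov's inequality, with probability tending to one there is $\chi$ with
$$
\det(M^\chi M^{\chi*}+\kappa^2)\le|\det M|^2\,e^{C\kappa^{1/4}N}. \tag{A2}
$$

**Step 3: the size of the gauge.** Partition the edges into at most $2d^2$ induced matchings. For one matching, take as rows the endpoints with larger $\chi$ and as columns the other endpoints. This submatrix of $M^\chi$ is diagonal, with entries of modulus at least $\min(p,\epsilon)e^{|\chi_x-\chi_y|}$.

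By (A2), every minor of $M^\chi$ is at most $C_\kappa^N$ in modulus. Hence $\sum_{\{x,y\}}|\chi_x-\chi_y|\le C_\kappa N$. With probability tending to one, $G_N$ has edge expansion bounded below [23]. After subtracting the median of $\chi$, we obtain $\sum_x|\chi_x|\le C_\kappa N$.

**Step 4: removing the gauge.** Fix an integer $j$. Since $\sum_{i\ge1}2^i\mathbf 1_{\{|\chi_x|>2^i\}}\le2|\chi_x|$, there is $T\in\{2,4,\dots,2^j\}$ for which $S=\{x:|\chi_x|>T\}$ satisfies $T|S|\le C_\kappa N/j$.

Let $M'$ be $M$ with the rows and columns in $S$ deleted. In the expansion
$$
\det(M^\chi M^{\chi*}+\kappa^2)=\sum_{|I|=|J|}\kappa^{2|I|}\,e^{2\sum_J\chi-2\sum_I\chi}\,|\det M_{I^cJ^c}|^2,
$$
keep only the terms with $S\subset I\cap J$. Together with interlacing of singular values, this gives
$$
\det(M^\chi M^{\chi*}+\kappa^2)\ge\kappa^{2|S|}\det(M'M'^*+\kappa^2e^{-4T})\ge e^{-C_\kappa T|S|}\det(MM^*+\kappa^2e^{-4T}).
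$$
Only finitely many values of $T$ occur, so (13) and (A2) yield
$$
N^{-1}\ln|\det M|\ge U(z)-C_\kappa/j-C\kappa^{1/4}-o(1).
$$
Letting $N\to\infty$, then $j\to\infty$, and then $\kappa\to0$ proves (14). $\square$
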